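\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newenvironment{rmk}{\begin{trivlist}\item[]{\bf Remark:} }{\end{trivlist}}
\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\newcommand{\C}{\mathbf{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Gsf}{G_{\rm sf}}
\newcommand{\err}{O(e^{-\epsilon t})}

\begin{document}
\title{Special K\"ahler strata and the hyperk\"ahler metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Let $\M\to\B$ be the Hitchin system for Higgs bundles of rank $n$ on a compact Riemann surface $\Sigma$ of genus $g>1$. The smooth spectral curves $S\subset T^*\Sigma$ form a Special K\"ahler manifold, whose potential is, up to conventions of sign,
\begin{equation}\label{K}
K=\frac{i}{4}\int_S\theta\wedge\bar\theta ,
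\end{equation}
with $\theta$ the canonical one-form \cite{BH}. Hitchin \cite{H} extended this formula to subintegrable systems whose curves have ordinary singularities. He also suggested that it should give an approximation to the hyperk\"ahler metric along those subsystems. In this paper we remove the restriction on the singularities, and prove the approximation in every rank and degree.

We divide the whole of $\B$ according to the multiplicities, degrees and geometric genera of the components of $S$. Theorem \ref{strata} shows that (\ref{K}) is the potential of a Special K\"ahler metric on the entire smooth locus of each stratum, and that this locus consists exactly of the curves with immersed components. The remaining curves fall into equisingular families, on which $K$ is still a K\"ahler potential. Over each of these families we take the Higgs bundles $(V,\Phi)$ which are direct images of line bundles on the normalization. Theorem \ref{uniform} says that at $(V,t\Phi)$ the hyperk\"ahler metric $G$, restricted to this locus, and the semiflat metric $\Gsf$ satisfy
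$$G=(1+\err)\,\Gsf\qquad (t\to\infty),$$
uniformly on compact sets. Theorem \ref{dichotomy} finds the exact range of this estimate. To any deformation of the normalized curve and its line bundle we attach an explicit local invariant at each singular branch. The estimate holds in that direction if the invariants vanish, and otherwise the error is at least a constant times $t^{-4}$.

For smooth spectral curves the approximation was predicted in \cite{GMN}, studied in \cite{MSWW,DN,Fr}, and proved in general by Mochizuki \cite{M2,M3}. For singular curves the closest work is that of He, Horn and Li \cite{HHL}, who answer Hitchin's question for $SL(2,\C)$ and, under further hypotheses, treat quadratic differentials with zeros of higher order. The singularities of the Special K\"ahler metric transverse to the strata are studied, again for $SL(2,\C)$, in \cite{HWX,WX}.

Our local models, built from a symmetric pairing and a Dirichlet problem, are those of Mochizuki and Szab\'o \cite{MS}. The local harmonic forms and the description of horizontal vectors by symmetry come from \cite{M2}. The deformation theory in Section \ref{genus} is of a classical kind \cite{AC,DS}. What makes arbitrary singularities accessible is the algebra of Section \ref{branch}, together with a use of the symplectic form which avoids any estimate for a Green's operator. We close with some examples.

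\section{Singular spectral curves}
\subsection{The potential}
Write a spectral curve as $S=\sum m_jS_j$, with the $S_j$ distinct, reduced and irreducible. Suppose $S_j$ has degree $n_j$ over $\Sigma$ and its normalization has genus $\gamma_j$. We call the collection $d=\{(m_j,n_j,\gamma_j)\}$ the type of $S$, and write $\B_d$ for the set of curves of type $d$. The integral (\ref{K}) is taken with multiplicities. It equals $\frac i4\int_\Sigma\sum\lambda_k\wedge\bar\lambda_k$, where the $\lambda_k$ are the eigenvalues, so it is continuous on $\B$.

Consider one component, with normalization $f:C\to T^*\Sigma$ and projection $\pi:C\to\Sigma$, and let $f_s:C_s\to T^*\Sigma$ be a holomorphic deformation. Take local coordinates with $\theta=x\,dz$ and write $f_s(w)=(z_s(w),x_s(w))$. A dot will denote the derivative at $s=0$. Contracting the deformation with $d\theta$ gives a holomorphic one-form on $C$,
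$$\nu=\dot x\,dz-\dot z\,dx .$$
By Cartan's formula $\nu$ represents the derivative of the class $[f_s^*\theta]\in H^1(C,\C)$. This class varies holomorphically, and $K$ is a constant Hermitian form evaluated on it. Hence
\begin{equation}\label{levi}
4\,\partial_s\partial_{\bar s}K=i\int_C\nu\wedge\bar\nu=\Vert\nu\Vert^2 ,
\end{equation}
so that $2i\partial\bar\partial K$ is the K\"ahler form of $\Vert\nu\Vert^2$. Where the eigenvalues are distinct, the values of $\nu$ on the sheets are their derivatives. Thus $\nu=0$ if and only if the derivative of the characteristic polynomial is zero.

\subsection{Curves of fixed genus}\label{genus}
Suppose first that $d=\{(1,n,\gamma)\}$. Let $\mathcal H$ be the moduli space of maps $f:C\to T^*\Sigma$ of genus $\gamma$ and degree $n$ over $\Sigma$ which are birational onto their images.

The holomorphic bijection $\mathcal H\to\B_d$ is a homeomorphism. Indeed, if the images of a sequence converge to $S\in\B_d$, then a subsequence converges to a stable map of arithmetic genus $\gamma$ with image cycle $S$. One component is the normalization of $S$, which uses up the genus. Any others would form contracted rational trees, and stability excludes these. Since an injective holomorphic map is locally finite, it follows that $\B_d$ is a locally closed subvariety.

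Every component of $\mathcal H$ has dimension at least $\gamma$. To see this, let $R$ be the ramification divisor of $\pi$. The normal sheaf of $\pi$ is torsion, so its deformations form a smooth germ of dimension $\deg R$. A lift of $\pi$ to $T^*\Sigma$ is a holomorphic one-form on $C$ vanishing on $R$. So $\mathcal H$ is locally cut out by $\deg R$ equations in the Hodge bundle, whose total space has dimension $\deg R+\gamma$.

The Zariski tangent space of $\mathcal H$ is the space of sections of the normal sheaf of $f$. If $f$ is an immersion, $\nu$ identifies this sheaf with $K_C$. Then $\mathcal H$ is smooth of dimension $\gamma$ at $f$, and is embedded in $\B$ there. Conversely, near a smooth point of $\B_d$ the inverse of $\mathcal H\to\B_d$ is holomorphic, and $\nu$ maps the tangent space injectively to $H^0(C,K_C)$. By the dimension bound it is onto. Every $\nu$ vanishes at a zero of $df$, whereas $K_C$ has no base points, so $f$ is an immersion.

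On the smooth locus, therefore, the $A$-periods $u_i$ of $\theta$ are local coordinates, and the $B$-periods satisfy $dv_i=\sum\Pi_{ij}du_j$, where $\Pi$ is the period matrix of $C$. This is a Special K\"ahler structure \cite{DF,H99}. The real parts of the periods are flat coordinates and the metric is $\Vert\nu\Vert^2$.

For a general type, $\B_d$ is locally the product of the strata of the components. Given a sequence converging within $\B_d$, we may assume that its components converge. Counting them with and without multiplicity shows that their limits are the distinct $S_j$. The genera cannot increase in the limit, so they are unchanged. Moreover the map $(p_j)\mapsto\prod p_j^{m_j}$ on characteristic polynomials is an immersion, since $\sum m_j\dot p_j/p_j=0$ forces each $\dot p_j=0$ by partial fractions. The potential is the sum of those of the components, weighted by the $m_j$. We have proved:

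\begin{thm}\label{strata}
Each of the finitely many sets $\B_d$ which partition $\B$ is a locally closed subvariety of pure dimension $\sum\gamma_j$. It is smooth at $S$ if and only if the normalization of every component of $S$ is immersed in $T^*\Sigma$. Its smooth locus is a Special K\"ahler manifold with K\"ahler potential
$$K=\frac i4\int_S\theta\wedge\bar\theta .$$
\end{thm}

\subsection{Cusps}\label{cusps}
By a cusp we mean any point of $C$ where $df=0$. At a cusp of multiplicity $m$, a unimodular linear change of $(z,x)$ and a choice of $w$ give $z=z_0+w^m$. For $\zeta^m=1$, $\zeta\ne1$, let $k_\zeta$ be the order of vanishing of $x(w)-x(\zeta w)$. These numbers are the characteristic exponents of the branch.

Call a family of normalizations \emph{admissible} if each cusp extends locally to a holomorphic section along which $m$ and the $k_\zeta$ are constant. The normal form can then be chosen holomorphically in the parameters. No condition is placed on smooth branches, or on the contact between different branches. Families of immersions and equisingular families are both admissible.

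Equisingularity is a generic condition \cite{Z}, so by induction on dimension $\B$ is a finite union of locally closed submanifolds carrying admissible families. These include the smooth loci of Theorem \ref{strata}. By (\ref{levi}), $K$ is a K\"ahler potential on each of them.

\section{Direct images}
\subsection{Higgs bundles}\label{higgs}
Until Section \ref{families} the curve $S$ is reduced and irreducible, with arbitrary singularities. A line bundle $L$ on its normalization $C$ gives $V=\pi_*L$, and multiplication by $\theta$ gives $\Phi=\phi\,dz$. There are no proper invariant subbundles, so $(V,t\Phi)$ is stable for all $t\ge1$. By \cite{H87,Sim} there is a metric $h_t$, unique up to scale, with
\begin{equation}\label{hit}
F_h+t^2[\Phi,\Phi^*]=\kappa .
\end{equation}
Here $\kappa$ is a fixed imaginary two-form with the appropriate integral. Changing it only rescales $h_t$ by a function.

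A tangent vector to $\M$ at $(V,t\Phi)$ is represented by a \emph{cocycle}, an $\End V$-valued form $\xi=a\,d\bar z+\varphi\,dz$ with $\partial_{\bar z}\varphi=t[\phi,a]$. Cocycles are taken modulo the forms $D''\psi=\bar\partial\psi+t[\Phi,\psi]$. The symplectic form is $\omega(\xi_1,\xi_2)=i\int\tr(\xi_1\wedge\xi_2)$. For any Hermitian metric on $V$, put $J\xi=\varphi^*d\bar z-a^*dz$. Then the $L^2$ inner product is
\begin{equation}\label{inner}
\langle\xi_1,\xi_2\rangle=\omega(\xi_1,J\xi_2).
\end{equation}
The hyperk\"ahler metric $G$ assigns to a class the minimum of $\Vert\xi\Vert^2$ over its representatives, computed with $h_t$. We use the same notation $\omega$, $J$, $\Vert\cdot\Vert$ for scalar one-forms on $C$.

Let $Z\subset\Sigma$ be the finite set where eigenvalues coincide. Surround its points by disjoint coordinate discs $U=\{|z|\le4\}$, and take $\kappa=0$ near them. We choose them so that:
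\begin{itemize}
\item $Z\cap U\subset\{|z|<1/2\}$;
\item each component $U_p$ of $\pi^{-1}(U)$ is a disc, with coordinate $w$, on which $f$ is injective.
\end{itemize}
Over $U$ we then have $V=\bigoplus V_p$. Conditions on $|z|$ will refer to all the discs at once. Fix a cut-off function $\chi$, equal to $1$ near $|z|\le1$ and supported in $|z|<2$.

For a function or form $u$ on $C$ we write $\hat u$ for multiplication by $u$ on $V$, so that $\phi=\hat x$. Off $Z$, the projections onto the eigenlines are denoted locally by $P_i$.

\subsection{Horizontal deformations}\label{hor}
Since $\deg V=\deg L-\frac12\deg R$, there is a metric $h_L$ on $L$, defined off $R$ and with curvature $\pi^*\kappa$, such that $|dz/dw|\,h_L$ is locally smooth and positive. Its direct image $h_\infty$ solves (\ref{hit}) on $\Sigma\setminus Z$ for every $t$.

On $U_p$ choose a holomorphic frame $e$ of $L$ with $h_L(e,e)=|z'(w)|^{-1}$. The formula
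$$Q(ue,ve)=\sum_{z(w)=z}\frac{u(w)v(w)}{z'(w)}$$
defines a nondegenerate holomorphic symmetric form on $V_p$. We always work in a holomorphic $Q$-orthonormal frame of each $V_p$. Then $\hat u$ is a symmetric matrix for every holomorphic function $u$. Also $h_\infty$ is \emph{compatible} with $Q$, meaning that its matrix is complex orthogonal.

Now deform $f$. Over the complement of the discs $|z|\le1/2$, the coverings $C_s$ are canonically identified for small $s$. Keep $L$ fixed there, and extend it over the deformed disc, with coordinate $w_s$, by the frame $e_s=(dw_s/dw)^{1/2}e$. This defines the \emph{horizontal} family $L_s$, for which $h_L$ and $Q$ do not change on the identified part.

This is the Gauss--Manin connection. For let $N$ be a line bundle on $\Sigma$ with curvature $n\kappa$. Then $h_L$ induces a smooth flat metric on $L^{2n}(-nR)\otimes\pi^*N^{-2}$, and its holonomy is constant in the horizontal family.

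Let $X$ be the derivative of any holomorphic family of pairs $(f_s,L_s)$. It is the sum of a horizontal part, with one-form $\nu$, and a vertical part, given by a harmonic $(0,1)$-form $\tau$ on $C$. Write $X_t$ for the resulting tangent vector at $(V,t\Phi)$. We put $\rho_t=t\nu+\tau$ and define the semiflat metric by
\begin{equation}\label{sf}
\Gsf(X_t)=\Vert\rho_t\Vert^2=t^2\Vert\nu\Vert^2+\Vert\tau\Vert^2 .
\end{equation}

We need representatives for the two parts. On each $U_p$ write $\nu=d\alpha$ and $\bar\tau=d\beta$, with $\alpha,\beta$ holomorphic and vanishing at a chosen point. The vertical part is represented by $\hat\tau_0$, where $\tau_0=\tau-\bar\partial(\chi\bar\beta)$ vanishes over $|z|\le1$.

Call a cocycle on $U$ \emph{symmetric} if $\varphi$ is symmetric and $a$ is skew. Call a global cocycle \emph{horizontal with form $\nu$} if it is symmetric on the discs and equals $\hat\nu$ outside $|z|<2$. In the horizontal family, identify $V_s$ with $V$ outside the small discs by the construction, and on $U$ by orthonormal frames depending holomorphically on $s$. On the overlap the two identifications differ by an orthogonal matrix $o_s$ with $o_0=1$, and $\exp(\chi\log o_s)$ interpolates between them while preserving $Q$. Differentiating, the horizontal part of $X_t$ is represented by a horizontal cocycle with form $t\nu$, equal to $t\dot\phi\,dz$ on $|z|\le1$.

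Horizontal cocycles have three properties which we shall use.

(i) The diagonal entries $\tr(P_i\varphi)$ of any cocycle are holomorphic. For a horizontal cocycle they therefore give $\nu$ on all of $\Sigma\setminus Z$.

(ii) On an open subset of $U\setminus Z$, a symmetric cocycle with zero diagonal entries equals $D''\psi$ for a unique skew $\psi$. Indeed, in an orthonormal frame of eigenvectors $\ad\phi$ maps the skew matrices isomorphically to the symmetric ones with zero diagonal. So $t[\phi,\psi]=\varphi$ determines $\psi$, and the cocycle equation then gives $a=\partial_{\bar z}\psi$.

(iii) Two horizontal cocycles with the same form are cohomologous if their difference is exact near each point of $Z$. For (i) and (ii) give a skew primitive on $U\setminus Z$, vanishing for $|z|\ge2$. The skew part of a local primitive near a point of $Z$ is again a primitive, and by uniqueness it extends this one.

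\subsection{The symplectic form}
Say that a cocycle \emph{has form} $\rho=\nu+\tau$ if it is cohomologous to the sum of $\hat\tau_0$ and a horizontal cocycle with form $\nu$. For two horizontal cocycles $\tr(\xi_1\wedge\xi_2)$ vanishes pointwise, because skew and symmetric matrices are orthogonal under the trace. The same holds for two forms $\hat\tau_0$, by type. The mixed terms are computed by (i). So for cocycles with forms $\rho_1,\rho_2$,
\begin{equation}\label{omega}
\omega(\xi_1,\xi_2)=i\int_C\rho_1\wedge\rho_2 .
\end{equation}

Over the smooth locus of $\B_d$ every harmonic form occurs exactly once, so this pairing is nondegenerate. The direct image is therefore an immersion of the relative Picard variety into $\M$. It is proper over that locus. It is also injective, since a torsion-free $\mathcal O_C$-module is determined by its $\mathcal O_S$-module structure. Finally, (\ref{omega}) pairs base and fibre by Serre duality, which identifies the periods of the system with those of $\theta$. With the principal polarization on the fibres we obtain:

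\begin{prp}\label{subsystem}
For a reduced and irreducible type $d$, the direct images over the smooth locus of $\B_d$ form a symplectic submanifold $\M_d\subset\M$. It is an integrable system whose Special K\"ahler structure is that of Theorem \ref{strata}, and (\ref{sf}) is its semiflat hyperk\"ahler metric.
\end{prp}

\subsection{The defect of a branch}\label{branch}
On $U_p\times U_p$ write $u_1=u(w_1)$, $u_2=u(w_2)$ and $\Delta u=(u_1-u_2)/(w_1-w_2)$. Define a function and an ideal by
\begin{equation}\label{defect}
E=\Delta\alpha-\dot x_1\Delta z+\dot z_1\Delta x,\qquad I=(z_1-z_2,\;x_1-x_2).
\end{equation}
The \emph{defect} of $X$ at $q\in U_p$ is the class of $E$ modulo $I$ in the local ring at $(q,q)$. Off the diagonal $I$ is the unit ideal, because $f$ is injective on $U_p$. On the diagonal $E=0$, because $d\alpha=\nu$. Where $f$ is an immersion $I=(w_1-w_2)$, so the defect can be nonzero only at a cusp.

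Whether the defect vanishes does not depend on $w$. A change of $w$ which is independent of $s$ multiplies $E$ by a unit. One which is the identity at $s=0$ adds $v(z',x')$ to $(\dot z,\dot x)$, for some function $v$. This changes $E$ by $v_1$ times
$$z_1'\Delta x-x_1'\Delta z=(z_1'-\Delta z)\Delta x-(x_1'-\Delta x)\Delta z\in I .$$
Also $E$ and $I$ are unchanged by a unimodular linear change of $(z,x)$.

So for an admissible family we may compute in the normal form $z=z_0(s)+w^m$. Here $\dot z$ is constant, and $E=\Delta\alpha_0-\dot x_1\Delta z$ with $d\alpha_0=\dot x\,dz$. Write $E=(w_1-w_2)E_0$. We have to show that $E_0\in(\Delta z,\Delta x)$.

The curve $\Delta z=0$ is the reduced union of the $m-1$ lines $w_2=\zeta w_1$. Let $j_\zeta$ be the order of $\dot x(w)-\dot x(\zeta w)$. Then $\alpha_0(w)-\alpha_0(\zeta w)$ has order $j_\zeta+m$. On the corresponding line $E_0$ thus has order $j_\zeta+m-2$, and $\Delta x$ has order $k_\zeta-1$. Their quotient $q_\zeta(w_1)$ satisfies
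\begin{equation}\label{order}
\operatorname{ord}q_\zeta=j_\zeta-k_\zeta+m-1 .
\end{equation}
Admissibility gives $j_\zeta\ge k_\zeta$. As soon as $j_\zeta\ge k_\zeta-1$ for all $\zeta$, the function
$$\sum_\zeta q_\zeta(w_1)\prod_{\zeta'\ne\zeta,1}\frac{w_2-\zeta'w_1}{(\zeta-\zeta')w_1}$$
is holomorphic, since each product has $m-2$ factors. It agrees with $E_0/\Delta x$ on $\Delta z=0$, so $E_0\in(\Delta z,\Delta x)$. This proves:

\begin{prp}\label{nodefect}
The defect of a tangent vector to an admissible family vanishes everywhere.
\end{prp}

We now relate $E$ to the Higgs field. Let $W=\hat w$ on $V_p$, and $W'=\partial_zW$. Functions of $(w_1,w_2)$ act on $\End V_p$, with $w_1$ and $w_2$ acting as left and right multiplication by $W$. Then $z_1-z_2$ acts as zero and $x_1-x_2$ as $\ad\phi$. We write $\equiv$ for equality modulo the image of $\ad\phi$ on local holomorphic sections.

A variation $Y$ of $W$ produces the variation $\Delta u\cdot Y$ of $u(W)$. Differentiating $z_s(W_s)=z$, $\phi_s=x_s(W_s)$ and $\hat\alpha=\alpha(W)$ therefore gives
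\begin{gather*}
\Delta z\cdot W'=1,\qquad \Delta z\cdot\dot W=-\dot z_1\Delta z\cdot W',\\
\dot\phi=\dot x_1\Delta z\cdot W'+\Delta x\cdot\dot W,\qquad \partial_z\hat\alpha=\Delta\alpha\cdot W' .
\end{gather*}
So $Y=\dot W+\dot z_1\cdot W'$ is annihilated by $\Delta z$. Its diagonal entries then vanish off $Z$, and $\tr(YW^j)=0$ for all $j$. Since $w$ is a coordinate, $W$ has a cyclic vector at every point. Hence $\ad W$ has constant rank and its image is the annihilator of the powers of $W$. Thus $Y=(w_1-w_2)\cdot Y_0$ with $Y_0$ holomorphic, and $\Delta x\cdot Y=[\phi,Y_0]\equiv0$. Substituting, we find
\begin{equation}\label{key}
\partial_z\hat\alpha-\dot\phi\equiv E\cdot W' .
\end{equation}

\section{The hyperk\"ahler metric}
\subsection{Local models}\label{models}
From now on $t$ is large, and $c,\epsilon$ are positive constants, independent of $t$, which may change from line to line. For Hermitian metrics, $h\approx h'$ means $(1-ce^{-\epsilon t})h\le h'\le(1+ce^{-\epsilon t})h$. We use the following known facts about solutions of (\ref{hit}) on a disc.

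\begin{itemize}
\item[(A)] \emph{Asymptotic orthogonality} \cite[\S2]{M1}. Suppose the eigenvalues of $\phi$ are distinct on the closed disc. Then on a smaller disc any solution satisfies $|h(u,v)|\le ce^{-\epsilon t}|u||v|$ for $u,v$ in different eigenlines. The constants depend only on $n$, the discs, an upper bound for the eigenvalues and a lower bound for their differences.
\item[(B)] \emph{The Dirichlet problem} \cite{Don}, \cite[\S2.3]{MS}. There is a unique solution with given smooth boundary values.
\item[(C)] \emph{The maximum principle} \cite[Lemma 3.1]{Sim}. For two solutions, $\tr(h^{-1}h')+\tr(h'^{-1}h)$ is subharmonic. In particular, if $h\approx h'$ on the boundary then $h\approx h'$ on the disc.
\end{itemize}

Let $h^U$ be the solution on $U$ with boundary value $h_\infty$; it depends on $t$. By uniqueness it makes the $V_p$ orthogonal and is compatible with $Q$. If $e_i$ is an eigenvector with $Q(e_i,e_i)=1$, then $P_i=Q(\cdot,e_i)e_i$, and compatibility gives
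\begin{equation}\label{proj}
h^U(e_i,e_i)=|P_i| .
\end{equation}
By (A), $|P_i|=1+\err$, while the $e_i$ are orthonormal for $h_\infty$. So $h^U\approx h_\infty$ on compact subsets of $1/2<|z|<4$.

Let $\partial+A\,dz$ be the $(1,0)$ part of the Chern connection of $h^U$. Then $A$ is skew, $\phi^*$ is symmetric, and (\ref{hit}) reads $\partial_{\bar z}A=t^2[\phi,\phi^*]$. For a local holomorphic endomorphism $F$ commuting with $\phi$, put
$$D'F=(\partial_zF+[A,F])\,dz+t[\phi^*,F]\,d\bar z .$$
Direct calculation from this equation shows that $D'F$ is a cocycle, and that
\begin{equation}\label{bochner}
D''(F^*)=JD'F,\qquad \partial_z\partial_{\bar z}|F|^2=|D'F|^2 .
\end{equation}
If $F$ is symmetric, $D'F$ is a symmetric cocycle. Apply the second identity to $P_i$, and integrate $|P_i|^2-1$ against the Laplacian of a cut-off function. This gives
\begin{equation}\label{DP}
\Vert D'P_i\Vert=\err\quad\hbox{locally on }1\le|z|\le2 .
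\end{equation}

\subsection{The global solution}\label{global}
Next we compare $h_t$ with these models. In degree zero this is a result of \cite{MS}. We include a short proof, valid in any degree.

Over $\Sigma\setminus Z$, define a function $u$ on $C$ by letting $e^uh_L$ be the restriction of $h_t$ to the eigenlines. By (A), $h_t\approx\pi_*(e^uh_L)$ outside $|z|<1$. Cover $\Sigma$ by the open discs $|z|<3$ and finitely many small discs whose closures avoid $|z|\le2$. Let $\Omega$ be either one of the discs $U$, with model $h^\Omega=h^U$, or the closure of a small disc, with model $h^\Omega=h_\infty$.

Let $u_\Omega$ be the harmonic function on $\pi^{-1}(\Omega)$ with boundary value $u$, and write $e^{u_\Omega}=|b|^2$ with $b$ holomorphic. Since $\hat b$ is an automorphism of the Higgs bundle, $h^\Omega(\hat b\,\cdot,\hat b\,\cdot)$ is a solution. Its boundary value is $\pi_*(e^uh_L)$, so by (C) it is $\approx h_t$ on $\Omega$. It follows that $u-u_\Omega=\err$ over the small discs and over $1\le|z|\le3$.

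The differences of the $u_\Omega$ are thus exponentially small harmonic functions on the overlaps of the cover, and their derivatives are small on compact subsets. Patching the $u_\Omega$ by a partition of unity gives a smooth function $\tilde u$ on $C$ with $\partial\bar\partial\tilde u=\err$. As $C$ is compact and connected, $\tilde u$ is within $\err$ of a constant, which we remove by rescaling $h_t$. Then $h_t\approx h_\infty$ outside $|z|<1$, and (C) gives $h_t\approx h^U$ on $U$.

Define $\tilde h$ to be $h^U$ on $|z|\le2$ and $h_\infty$ elsewhere. We have shown that $h_t\approx\tilde h$ on all of $\Sigma$. So $G$ may be computed with $\tilde h$, at the cost of a factor $1+\err$. The discontinuity of $\tilde h$ is harmless, since only $L^2$ norms are involved. In what follows, norms and $J$ refer to $\tilde h$.

\subsection{Almost harmonic forms}
Let $\rho=\nu+\tau$ be any harmonic form on $C$, with local primitives $\alpha,\beta$ as before. Off $Z$ we have $D'\hat\alpha-\hat\nu=\sum\alpha_iD'P_i$, where the $\alpha_i$ are the values of $\alpha$ on the sheets. This is a symmetric cocycle with zero diagonal entries, so by (ii) it equals $D''\sigma$ with $\sigma$ skew. By (\ref{DP}) and the equation defining $\sigma$, both $\sigma$ and $D''\sigma$ have $L^2$ norm $\err\Vert\rho\Vert$ on the annulus $1\le|z|\le2$.

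Define the cocycle
$$\Xi\rho=\big(\hat\nu+D''(\chi\sigma)\big)+\big(\hat\tau_0+D''(\chi\hat\beta^*)\big),$$
where the first bracket is extended over $|z|\le1$ as $D'\hat\alpha$. That bracket is horizontal with form $\nu$, so $\Xi\rho$ has form $\rho$. We compare $J\,\Xi\rho$ with $\Xi J\rho$, where $J\rho=\bar\nu-\bar\tau$.

On $|z|\le1$, (\ref{bochner}) gives $\Xi\rho=D'\hat\alpha+JD'\hat\beta$, and so $J\,\Xi\rho=\Xi J\rho$ exactly. The same holds outside $|z|\le2$, where $\Xi\rho=\hat\rho$. On the annulus the second bracket is
$$\hat\tau+\chi(JD'\hat\beta-\hat\tau)+\bar\partial\chi\,(\hat\beta^*-\hat{\bar\beta}).$$
Since $\tilde h\approx h_\infty$ there, (\ref{DP}) shows that $\Xi\rho-\hat\rho$ and $J\hat\rho-\widehat{J\rho}$ have norm $\err\Vert\rho\Vert$ on the annulus. Altogether,
$$\Vert J\,\Xi\rho-\Xi J\rho\Vert=\err\Vert\rho\Vert .$$

Now let $\eta$ be any cocycle with form $\rho$. By (\ref{inner}) and (\ref{omega}),
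$$\langle\eta,\Xi\rho\rangle=\omega(\eta,\Xi J\rho)+\err\Vert\eta\Vert\Vert\rho\Vert=\Vert\rho\Vert^2+\err\Vert\eta\Vert\Vert\rho\Vert .$$
Taking $\eta=\Xi\rho$ shows that $\Vert\Xi\rho\Vert=(1+\err)\Vert\rho\Vert$. Expanding $\Vert\eta-\Xi\rho\Vert^2$ for general $\eta$ then gives
\begin{equation}\label{pyth}
\Vert\eta\Vert^2=\Vert\rho\Vert^2+\Vert\eta-\Xi\rho\Vert^2+\err\big(\Vert\rho\Vert^2+\Vert\eta\Vert^2\big).
\end{equation}
This applies with $\rho=\rho_t$ to every representative of $X_t$. It remains to decide how close such a representative can be to $\Xi\rho_t$.

\subsection{The role of the defect}\label{role}
Work in one block $V_p$ over $|z|<1$. Solve $\partial_{\bar z}\mu=t\phi^*$, and note that $B=A-t[\phi,\mu]$ is holomorphic. Since $\hat\alpha$ commutes with $\phi$,
$$D'\hat\alpha=(\partial_z\hat\alpha+[B,\hat\alpha])\,dz+D''[\mu,\hat\alpha].$$
By (\ref{defect}), $\alpha_1-\alpha_2$ equals $(w_1-w_2)E$ modulo $I$, so $[B,\hat\alpha]\equiv E\cdot[B,W]$. Any representative $\eta$ of $X_t$ differs from $t\dot\phi\,dz$ by an exact form on this disc. Combining these facts with (\ref{key}), near each point of $Z$ the block of $\Xi\rho_t-\eta$ is
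\begin{equation}\label{class}
t\,E\cdot\big(W'+[B,W]\big)\,dz+D''\psi
\end{equation}
for some $\psi$. The blocks between different $V_p$ are exact.

\emph{Suppose the defect vanishes everywhere.} Then (\ref{class}) is exact near each point of $Z$. By (iii), $\Xi\rho_t$ itself represents $X_t$. So (\ref{pyth}) shows that the minimum of $\Vert\eta\Vert^2$ is $(1+\err)\Vert\rho_t\Vert^2$.

\emph{Suppose the defect is nonzero at a cusp $p$.} We may take $Z\cap U=\{0\}$ and $z=w^r$ on $U_p$. Let $|\cdot|_0$ be the standard metric of the $Q$-orthonormal frame. We first compare it with $h^U$ on $|z|\le1$.

By (\ref{bochner}), $|W|^2$ and $|\phi|^2$ are subharmonic. They are bounded on $|z|=2$, and hence inside, uniformly in $t$. From $P_i=\prod_{j\ne i}(W-w_j)/(w_i-w_j)$ we get $|P_i|\le c/|z|$, and so $h^U\le c|z|^{-1}h_\infty$ by (\ref{proj}). A vector $v$ of the frame has $h_\infty(v,v)\le c/|z|$. Therefore $h^U(v,v)\le ct^2$ for $|z|\ge1/t$.

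The curvature of $h^U$ is at most $ct^2$, so $\log h^U(v,v)+ct^2|z|^2$ is subharmonic. This gives $h^U(v,v)\le ct^2$ for $|z|\le1/t$ as well. The matrix of $h^U$ is orthogonal, so its inverse obeys the same bound. Consequently
\begin{equation}\label{poly}
|Y|_0\le ct^2|Y|\qquad\hbox{for }Y\in\End V_p .
\end{equation}

At $z=0$, the germs of $V_p$ and of its dual are free of rank one over $\C\{w\}$. So the germs of $\End V_p$ are free of rank one over $\C\{w_1,w_2\}/(z_1-z_2)$. Let $\mathfrak m$ be the maximal ideal. The trace of $\Delta z\cdot W'=1$ gives $\tr(W^{r-1}W')=1$. On the other hand $W^r=0$ at $z=0$, so $\tr(W^{r-1}Y)$ vanishes there for $Y\in\mathfrak m\End V_p$. Hence $W'$ is a generator.

Since $E\notin I$, Nakayama's lemma and Krull's theorem give $E\notin I+\mathfrak mE+\mathfrak m^j$ for some $j$. Choose a linear functional $\ell$ on the germs of $\End V_p$ which annihilates $(I+\mathfrak mE+\mathfrak m^j)\End V_p$ and has $\ell(E\cdot W')=1$. It is independent of $t$, depends on a finite jet, and vanishes on the image of $\ad\phi$ and on $E\cdot[B,W]$.

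Write the block of $\Xi\rho_t-\eta$ as $a\,d\bar z+\varphi\,dz$. On the unit disc solve $\partial_{\bar z}\psi_1=a$ with $\Vert\psi_1\Vert_0\le c\Vert a\Vert_0$. Then $\varphi-t[\phi,\psi_1]$ is holomorphic, and by (\ref{class}) the value of $\ell$ on it is $t$. Cauchy's estimates and (\ref{poly}) give
$$t\le c\,\Vert\varphi-t[\phi,\psi_1]\Vert_0\le ct^3\,\Vert\Xi\rho_t-\eta\Vert .$$
So $\Vert\eta-\Xi\rho_t\Vert^2\ge ct^{-4}$ for every representative $\eta$. We insert this in (\ref{pyth}), recalling that $\Vert\rho_t\Vert^2=O(t^2)$. The two cases together give:

\begin{thm}\label{dichotomy}
Let $f:C\to T^*\Sigma$ be the normalization of a reduced irreducible spectral curve, with arbitrary singularities, and $L$ a line bundle of any degree on $C$. Let $X$ be the derivative of a holomorphic deformation of $(f,L)$. If the defect of $X$ vanishes at every cusp, then
$$G(X_t)=(1+\err)\,\Gsf(X_t)\qquad\hbox{as }t\to\infty .$$
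If it does not, there is a constant $c>0$ such that $G(X_t)\ge\Gsf(X_t)+ct^{-4}$ for all large $t$.
\end{thm}

\subsection{Families}\label{families}
In an admissible family the first alternative always holds, by Proposition \ref{nodefect}. The estimate is also locally uniform, even though points of $Z$ may collide or separate.

To see this, note that discs chosen as in Section \ref{higgs} for one curve serve for all nearby curves. Injectivity of $f_s$ on a small $U_p$ persists at an immersed point. It persists at a cusp because $x_s(w)-x_s(\zeta w)$ remains $w^{k_\zeta}$ times a unit. The constants in the first alternative come only from (A) outside $|z|\le1/2$, the cut-off functions, the Laplacian of $C_s$, and the bounds for $\alpha,\beta$ in terms of $\Vert\rho\Vert$. All of these are locally uniform in $s$ and independent of $L$.

Finally let $S=\sum m_jS_j$ be arbitrary. By a direct image we then mean $\bigoplus_j(\pi_{j*}L_j)^{\oplus m_j}$, where the summands have equal slopes, as semistability requires. Such a Higgs bundle is polystable, and its solution of (\ref{hit}) is a direct sum. So the $L^2$ metric $G$ on a family of them is the sum of the metrics of the components with weights $m_j$. We define $\Gsf$ by the same weighted sum, and its horizontal part has potential $K$. Applying the estimate to each component we reach:

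\begin{thm}\label{uniform}
Let $T\subset\B$ be a submanifold carrying an admissible family of normalizations, for instance the smooth locus of any $\B_d$ or any equisingular stratum. Let $\M_T$ be the family of direct images over $T$. For each compact subset of $\M_T$ there are $c,\epsilon,t_0>0$ such that
$$|G(X_t)-\Gsf(X_t)|\le ce^{-\epsilon t}\,\Gsf(X_t)$$
for all $t\ge t_0$ and all tangent vectors $X$ to $\M_T$ at points of that subset. In particular, in every rank and degree, the hyperk\"ahler metric on the subintegrable system $\M_d$ is exponentially close to the semiflat metric determined by $K$.
\end{thm}

\section{Examples and remarks}
\subsection{Smooth branches}
The curves of \cite{H} have smooth branches with distinct tangents, so they are smooth points of our strata. So are curves with tacnodes, or with any number of smooth branches in contact of any order. Within $\B_d$ an ordinary multiple point is allowed to break up into nodes, and this freedom is what guarantees that the dimension equals the genus of the normalization.

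The smallest possible genus, $\gamma=n(g-1)+1$, occurs when $\pi$ is unramified. Then $C$ is rigid and $\B_d$ is locally an open subset of $H^0(C,K_C)$. The potential is a Hermitian form, so the metric is flat, whatever the singularities of the image. This includes the cyclic covers of \cite{FGOP,H}.

\subsection{Opening a cusp}
For a cusp of multiplicity $2$ the curve $\Delta z=0$ is a single line. By (\ref{order}), when $\dot z$ is constant the defect vanishes if and only if $j_{-1}\ge k_{-1}-1$. Both numbers are odd, so this says that the deformation is equisingular to first order.

The second alternative of Theorem \ref{dichotomy} does occur. Take $g\ge4$ and a point $P\in\Sigma$. The bundle $K_\Sigma^2(-3P)$ has degree at least $2g$, so it has a section with simple zeros, none of them at $P$. Its first cohomology vanishes, so this section extends to a family of quadratic differentials of the form $q_s=u_s(z)\,z(z+s)^2dz^2$ near $P$, with $u_0(0)\ne0$. The curves $x^2=q_s$ all lie in one stratum $\B_d$, and are parametrized near $P$ by
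$$z=w^2,\qquad x=\sqrt{u_s}\,(w^3+sw).$$
Here $j_{-1}=1$ and $k_{-1}=3$, so the defect is nonzero. Thus the exponential approximation holds at the nodal curves $s\ne0$, but fails in this direction at the cuspidal curve $s=0$.

For higher multiplicity the criterion is weaker than equisingularity. The deformation $z=w^3$, $x=w^5+sw^4$ changes the characteristic exponent. But $j_\zeta=k_\zeta-1$, so its defect at $s=0$ is zero.

\begin{rmk}
Both theorems of Section 4 restrict to Higgs bundles with fixed determinant and trace-free Higgs field, and so apply to $SL(n,\C)$. We have not determined the best exponent $\epsilon$, which is the subject of the finer predictions of \cite{GMN}, and the power $t^{-4}$ is not claimed to be sharp.
\end{rmk}

\end{document}
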